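\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[colorlinks=true]{hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}{Remark}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\ts}{\tilde\sigma}
\newcommand{\tu}{\tilde u}

\title[Conductivity from one magnetic field component]{Reconstruction of the conductivity from one component of the magnetic field in three dimensions}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass{Primary: 35R30; Secondary: 35J25, 35B60.}
\keywords{Inverse problems, MREIT, internal data, Carleman estimates}

\begin{document}

\begin{abstract}
Magnetic Resonance Electrical Impedance Tomography images the conductivity of tissue from a single component $B_z$ of the magnetic field of injected currents. We take $B_z$ as given and study the three-dimensional uniqueness problem. We show that every conductivity in an open dense set is determined up to a constant factor, among all smooth conductivities, by two currents, for any placement of the electrodes. For an arbitrary smooth conductivity that is known near the boundary, we prove uniqueness and Lipschitz stability under the determinant condition of Seo and Woo, and under weaker conditions. If the boundary voltage is also measured, one well-chosen current is enough. Such currents are obtained from complex geometric optics solutions.
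\end{abstract}

\maketitle

\section{Introduction}

The electrical conductivity varies strongly from one tissue to another, so it is a useful quantity to image. Electrical Impedance Tomography recovers it from voltages measured on the skin, but with poor resolution. Magnetic Resonance Imaging (MRI) has the opposite features: it resolves fine structures, but a standard scan does not show the conductivity.

Hybrid methods couple two such modalities, and their inversion has two stages. The high-resolution modality first produces a function inside the body. The coefficient of interest is then recovered from that function. This paper is about the second stage.

The modality studied here is Magnetic Resonance Electrical Impedance Tomography (MREIT). A current is driven through the body between two surface electrodes, and an MRI scanner records the magnetic field that it induces. The scanner sees only the component $B_z$ parallel to its main field. The other two components would require rotating the patient. We refer to the survey of Seo and Woo \cite{SW} for the physics and for the model below.

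Let $\Omega\subset\R^3$ be a bounded connected open set with smooth boundary, and let the main field point along $e_3$. A \emph{conductivity} is a positive function $\sigma\in C^\infty(\overline\Omega)$. The electrodes $E_j^\pm$, $1\le j\le J$, are pairwise disjoint closures of smooth domains in $\partial\Omega$. The $j$th potential $u_j\in H^1(\Omega)$ has mean zero, is constant on $E_j^+$ and on $E_j^-$, and satisfies
\begin{equation}\label{model}
\left\{\begin{array}{ll}
\nabla\cdot(\sigma\nabla u_j)=0&\text{in }\Omega,\\
\sigma\partial_\nu u_j=0&\text{on }\partial\Omega\setminus(E_j^+\cup E_j^-),\\
\int_{E_j^\pm}\sigma\partial_\nu u_j=\pm1.
\end{array}\right.
\end{equation}
For a field $I\in L^2(\Omega;\R^3)$, extended by zero, put
\[
\mathcal B[I]=-\frac1{4\pi|x|}*(\partial_1I_2-\partial_2I_1).
\]
By the Biot--Savart law, the internal data are
\[
B_j=\mathcal B[\sigma\nabla u_j]\quad\text{in }\Omega,\qquad 1\le j\le J.
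\]
With the notation $\nabla'=(\partial_1,\partial_2)$ and $\{a,b\}=\partial_1a\,\partial_2b-\partial_2a\,\partial_1b$, we have
\begin{equation}\label{data}
\Delta B_j=\{\sigma,u_j\}\quad\text{in }\Omega.
\end{equation}
The data do not change when $\sigma$ is multiplied by a constant.

If the determinant condition
\begin{equation}\label{det}
\{u_1,u_2\}\ne0
\end{equation}
holds, then \eqref{data} can be solved for $\nabla'\sigma$. The resulting formula contains the unknown potentials. Iterating it gives the harmonic $B_z$ algorithm \cite{SYWK,SW}, whose convergence is known for conductivities of small gradient that are given near the boundary \cite{LSSW}. Seo and Woo \cite{SW} prove uniqueness from two currents when nothing depends on $x_3$. They single out \eqref{det} as the essential condition and leave the three-dimensional case open. To our knowledge it has remained open. Uniqueness is known for other data, such as the full current densities \cite{BGM} or the magnitude of one of them \cite{NTT}, but these are not available from $B_z$. In three dimensions, conditions like \eqref{det} can fail for any prescribed boundary values \cite{ABD,Cap}.

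Our choice of currents in Theorem \ref{T3} follows the method of Lai \cite{Lai} for elastography. There, several solutions are combined by pointwise linear algebra to give a first-order equation for the coefficient. Complex geometric optics (CGO) solutions provide the required linear independence, and the coefficient is then continued inward from the boundary. In \cite{Lai} the solutions are measured, so the first-order equation is known. Here they are not, and that equation stays coupled to the elliptic equations for the potentials.

Let $\tu_j$ and $\tilde B_j$ be the potentials and data of a second conductivity $\ts$. Our first result uses no information besides $B_1$ and $B_2$, and does not assume \eqref{det}.

\begin{theorem}\label{T1}
There is an open dense set $\mathcal G$ of conductivities, independent of the electrodes, with the following property. Let $\sigma\in\mathcal G$ and let $\ts$ be any conductivity. If $B_1=\tilde B_1$ and $B_2=\tilde B_2$ in $\Omega$, then $\ts=c\sigma$ for a constant $c>0$. If also the voltages between $E_1^+$ and $E_1^-$ agree, then $\ts=\sigma$.
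\end{theorem}

The next two results hold for every $\sigma$. Denote by $\mathcal P$ the set of conductivities with $\ts\ge1/M$ and $\|\ts\|_{C^2(\overline\Omega)}\le M$, where $M$ is fixed. A \emph{common equipotential loop} is a compact connected subset of $\Omega$ that lies in a horizontal plane, separates that plane, and on which each of $u_1,\dots,u_J$ is constant.

\begin{theorem}\label{T2}
Let $J\ge1$, and suppose that for each $j$ the coordinate $x_3$ is not constant on some component of the edge of $E_j^+$. Let $K\subset\Omega$ be compact with $\Omega\setminus K$ connected, and let $\ts=\sigma$ in $\Omega\setminus K$.
\begin{enumerate}
\item[(a)] If $K$ contains no common equipotential loop, then $B_j=\tilde B_j$ for all $j$ implies $\sigma=\ts$.
\item[(b)] Suppose that $\sum_j|\{w,u_j\}|>0$ on $K$ for some smooth function $w$, and let $\Omega_0$ be open with $K\subset\Omega_0\Subset\Omega$. Then, with $C$ independent of $\ts\in\mathcal P$,
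\[
\|\sigma-\ts\|_{H^1(\Omega)}\le C\sum_{j=1}^J\Big(\|B_j-\tilde B_j\|_{L^2(\Omega)}+\|\Delta(B_j-\tilde B_j)\|_{H^1(\Omega_0)}\Big).
\]
\end{enumerate}
The hypotheses of both parts hold if $J=2$ and \eqref{det} holds on $K$.
\end{theorem}

In the last theorem the electrodes are replaced by a smooth current $g$ with $\int_{\partial\Omega}g=0$. Thus $\sigma\partial_\nu u=\ts\partial_\nu\tu=g$ on $\partial\Omega$.

\begin{theorem}\label{T3}
For every conductivity $\sigma$ there is a nonempty open set of currents $g$, each of which has the following property. For all $\ts\in\mathcal P$ that agree with $\sigma$ to first order on $\partial\Omega$,
\[
\|\sigma-\ts\|_{H^1(\Omega)}\le C\Big(\|\Delta(B-\tilde B)\|_{H^1(\Omega)}+\|u-\tu\|_{H^{3/2}(\partial\Omega)}\Big).
\]
\end{theorem}

No smallness is assumed in these theorems, and the nondegeneracy conditions concern $\sigma$ only. In Theorem \ref{T1}, neither the number of currents can be lowered nor the restriction to $\mathcal G$ dropped (Remarks \ref{R1} and \ref{R2}). One case is not decided here: a conductivity outside $\mathcal G$ that satisfies \eqref{det}, with no boundary information at all. Corollary \ref{slab} shows that a counterexample in a convex body would have to satisfy a fixed system of differential equations on a whole horizontal slab.

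Theorem \ref{T1} is proved by counting Taylor coefficients, in the spirit of the fact that a generic metric has no local isometries \cite{Su}. The other two use Carleman estimates, which were brought into coefficient problems by Bukhgeim and Klibanov \cite{BK}.

Section \ref{S2} recalls the CGO solutions. Section \ref{S3} treats generic conductivities, and Section \ref{S4} treats arbitrary ones. The unique continuation property of $\nabla\cdot\sigma\nabla$, from an open set or from Cauchy data on a boundary patch, is used throughout.

\section{Complex geometric optics solutions of the conductivity equation}\label{S2}

The following solutions were constructed in \cite{SU}. For the $C^1$ bound on the remainder see \cite{BU}.

\begin{lemma}[Sylvester--Uhlmann]\label{cgo}
Let $\sigma$ be a conductivity and $\rho=\tau(1,i,0)$. For large $\tau$, the equation $\nabla\cdot(\sigma\nabla U)=0$ has a solution $U\in C^\infty(\overline\Omega)$ of the form
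\[
U=\sigma^{-1/2}e^{\rho\cdot x}(1+r),\qquad\|r\|_{C^1(\overline\Omega)}\le C/\tau .
\]
\end{lemma}

As in \cite{BBMT,Lai}, we take real and imaginary parts to obtain independent gradients.

\begin{lemma}\label{good}
There are $w\in C^\infty(\overline\Omega)$ and a nonempty open set of currents $g$ whose potentials satisfy $\{w,u\}\ne0$ on $\overline\Omega$.
\end{lemma}

\begin{proof}
We have $\nabla'U=\tau\sigma^{-1/2}e^{\rho\cdot x}\big((1,i)+O(\tau^{-1})\big)$, and therefore
\[
\{\Re U,\Im U\}=\Im\big(\overline{\partial_1U}\,\partial_2U\big)=\tau^2\sigma^{-1}e^{2\tau x_1}\big(1+O(\tau^{-1})\big).
\]
Fix $\tau$ so large that this is positive, and put $w=\Im U$. If $g$ is close to $\sigma\partial_\nu\Re U$ in $C^{1/2}(\partial\Omega)$, then $\nabla u$ is uniformly close to $\nabla\Re U$ by the Schauder estimates.
\end{proof}

\section{Reconstruction of a generic conductivity}\label{S3}

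For a fixed $\sigma$, the identities $\{\sigma,u_j\}=\{\ts,\tu_j\}$ are two equations for the single coefficient $\ts$. If they are independent, they can be solved for one derivative of $\ts$ \emph{and} one derivative of $\sigma$. Then $\sigma$ is itself determined by functions of two variables, which is exceptional. If they are dependent, a second elimination leads either to the same conclusion or to $\ts=c\sigma$.

\subsection{Local reconstruction}

Let $\mathcal J$ be the space of real polynomials of degree at most $28$ in three variables, so that $\dim\mathcal J=4495$. Let $T_xf\in\mathcal J$ be the Taylor polynomial of $f(x+\cdot)$ at the origin.

Consider a system for $y=(y_1,\dots,y_p)$ and $z=(z_1,\dots,z_q)$ of the form
\begin{equation}\label{sys}
\sum_{l=1}^3M_l(y,z,\nabla z)\,\partial_ly=R(y,z,\nabla z),\qquad\Delta z=R'(y,\nabla y,z,\nabla z).
\end{equation}
Here the $M_l$ are $p\times p$ matrices, all entries are rational functions, and the denominators depend only on $(y,z,\nabla z)$. We call a smooth solution \emph{normal} at $x$ if the denominators do not vanish at $x$ and $\det\sum_l\xi_lM_l$, evaluated at $x$, is not the zero polynomial in $\xi$.

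\begin{lemma}\label{count}
There is a real algebraic subset of $\mathcal J$, of dimension at most $435(p+2q)$, that contains $T_xy_1$ whenever $(y,z)$ is a solution of \eqref{sys} that is normal at $x$.
\end{lemma}

\begin{proof}
The determinant has degree at most $p$, so it is nonzero at some $\xi$ in the finite set $\{1,\dots,p+1\}^3$. For each such $\xi$ fix orthonormal coordinates $(t,x'')$, centered at $x$, with the $t$ axis along $\xi$. In these coordinates \eqref{sys} reads
\[
\partial_ty=Q(y,\nabla_{x''}y,z,\nabla z),\qquad\partial_t^2z=-\Delta_{x''}z+R'(y,\nabla y,z,\nabla z),
\]
with $Q$ rational.

Consider derivatives of total order at most $28$. By the second equation, a derivative of $z$ containing $\partial_t^a$, $a\ge2$, is expressed by derivatives of $y$ and $z$ with at most $a-1$ factors $\partial_t$. By the first, a derivative of $y$ containing $\partial_t^a$, $a\ge1$, is expressed by derivatives of $y$ with at most $a-1$ such factors and derivatives of $z$ with at most $a$. Neither step raises the total order. The only denominators are products of the original ones and of the determinant.

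By induction on $a$, $T_xy_1$ is a rational function of the Taylor coefficients of order at most $28$ of $y$, $z$ and $\partial_tz$ on the plane $t=0$. This function depends only on the system and on $\xi$. A function of two variables has $435$ such coefficients. The Zariski closure of the image of a rational map on $\R^d$ has dimension at most $d$ \cite[\S2.8]{BCR}. We take the union of these closures over $\xi$.
\end{proof}

We apply the lemma to four systems, each with $y_1=\sigma$. In each of them the equations for $z$ are the conductivity equations, written as $\Delta u=-\sigma^{-1}\nabla\sigma\cdot\nabla u$ or $\Delta\tu=-\ts^{-1}\nabla\ts\cdot\nabla\tu$. The first-order equations are as follows.

\smallskip
\noindent(I) $y=(\sigma,\eta)$, there is no $z$, and
\[
\partial_3\sigma=\sigma\eta,\qquad\partial_1\eta=0.
\]
Every solution is normal.

\smallskip
\noindent(II) $y=(\sigma,\eta_1,\dots,\eta_4)$, $z=u$, and
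\[
\eta_1\partial_3\sigma=-\sigma\big(\eta_2|\nabla u|^2+2\eta_3\partial_3u+\eta_4\big),\qquad\{\eta_i,u\}=0\quad(1\le i\le4).
\]
The determinant is $\eta_1\xi_3(\xi_1\partial_2u-\xi_2\partial_1u)^4$.

\smallskip
\noindent(III) $y=(\sigma,\ts)$, $z=(u_1,u_2,\tu_1,\tu_2)$, and
\[
\{\sigma,u_j\}=\{\ts,\tu_j\},\qquad j=1,2.
\]
The determinant is $\ell_2\tilde\ell_1-\ell_1\tilde\ell_2$, where $\ell_j=\xi_1\partial_2u_j-\xi_2\partial_1u_j$ and $\tilde\ell_j$ is formed in the same way from $\tu_j$.

\smallskip
\noindent(IV) $y=(\sigma,m,m_1,m_2,a_1,a_2,b,b_1)$ and $z=u$. The last seven components of $y$ satisfy $\partial_1y_i=0$, and
\begin{equation}\label{IV}
V\cdot\nabla\sigma=-2m_1\partial_3u-m_2u-a_2-\Big(\frac{b_1}{\sigma+b}-\frac{m_1}m\Big)(m\partial_3u+m_1u+a_1),
\end{equation}
where
\[
V=\frac{\sigma(m_1u+a_1)e_3-mb\nabla u}{\sigma(\sigma+b)}.
\]
The determinant is $(V\cdot\xi)\,\xi_1^7$.

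\smallskip
In all four cases $p+2q\le10$. Let $Z\subset\mathcal J$ be the union of the four algebraic sets given by Lemma \ref{count}. Then
\begin{equation}\label{dim}
\dim Z\le4350<\dim\mathcal J-3.
\end{equation}

\begin{theorem}\label{local}
Let $O\subset\R^3$ be open and connected, and let $\sigma,\ts\in C^\infty(O)$ be positive. Suppose that, for $j=1,2$,
\[
\nabla\cdot(\sigma\nabla u_j)=\nabla\cdot(\ts\nabla\tu_j)=0,\qquad\{\sigma,u_j\}=\{\ts,\tu_j\}\quad\text{in }O,
\]
and that $1,u_1,u_2$ are linearly independent. If $T_x\sigma\notin Z$ for all $x\in O$, then $\ts/\sigma$ is constant and $\ts\nabla\tu_j=\sigma\nabla u_j$ in $O$.
\end{theorem}

\begin{proof}
By the definition of $Z$, there is no point of $O$ at which $\sigma$ is the first component of a normal solution of one of (I)--(IV). By unique continuation, $1,u_1,u_2$ are linearly independent on every ball in $O$.

\emph{Step 1. Neither $\nabla'\sigma$ nor $\nabla'u_1$ vanishes identically on a ball.} If $\nabla'\sigma$ does, then $(\sigma,\partial_3\log\sigma)$ solves (I). If $\nabla'u_1$ does, then $u_1=f(x_3)$ there, and $f'\ne0$ on a smaller ball. The equation for $u_1$ gives $\partial_3\log\sigma=-f''/f'$, and again (I) holds.

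\emph{Step 2. The function $\{u_1,u_2\}$ does not vanish identically on a ball.} Suppose that it does. By Step 1 we may shrink the ball so that $\nabla'u_1\ne0$ and $u_2=\Phi(u_1,x_3)$ with $\Phi$ smooth. Subscripts on $\Phi$ denote partial derivatives. The equations for $u_1$ and $u_2$ give
\begin{equation}\label{Phi}
\Phi_2\,\partial_3\sigma+\sigma\big(\Phi_{11}|\nabla u_1|^2+2\Phi_{12}\partial_3u_1+\Phi_{22}\big)=0.
\end{equation}
Hence (II) holds with $u=u_1$ and $(\eta_1,\dots,\eta_4)=(\Phi_2,\Phi_{11},\Phi_{12},\Phi_{22})(u_1,x_3)$. This solution is normal wherever $\Phi_2\ne0$, so $\Phi_2\equiv0$. Then \eqref{Phi} gives $\Phi_{11}\equiv0$. Thus $u_2$ is an affine function of $u_1$ on a ball, which is a contradiction.

\emph{Step 3. The two equations are dependent.} By Steps 1 and 2, every open subset of $O$ contains a ball $O'$ on which $\nabla'\sigma\ne0$ and $\{u_1,u_2\}\ne0$. Our functions solve (III), so $\ell_1\tilde\ell_2=\ell_2\tilde\ell_1$ at every point of $O'$. The linear forms $\ell_1,\ell_2$ are not proportional. Therefore
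\[
\nabla'\tu_j=m\nabla'u_j,\qquad j=1,2,
\]
for one smooth function $m$. Taking the horizontal curl gives $\{m,u_j\}=0$ for both $j$, so $m=m(x_3)$. The data identity now reads $\{m\ts-\sigma,u_j\}=0$ for both $j$. Consequently
\[
m\ts=\sigma+b(x_3).
\]
Since $\nabla'\sigma\ne0$, we have $m\ne0$ and $\sigma+b\ne0$.

\emph{Step 4. The second elimination.} Let $(u,\tu)$ be either of the pairs $(u_j,\tu_j)$. By Step 3, $\tu=mu+a(x_3)$ on $O'$. Hence
\begin{align*}
\nabla\tu&=m\nabla u+(m'u+a')e_3,\\
\Delta\tu&=-m\sigma^{-1}\nabla\sigma\cdot\nabla u+2m'\partial_3u+m''u+a'',\\
\nabla\log\ts&=\frac{\nabla\sigma+b'e_3}{\sigma+b}-\frac{m'}{m}e_3 .
\end{align*}
Insert these in $\Delta\tu+\nabla\log\ts\cdot\nabla\tu=0$. The result is \eqref{IV} with
\[
(m_1,m_2,a_1,a_2,b_1)=(m',m'',a',a'',b').
\]
So (IV) holds, and therefore $V\equiv0$ on $O'$. The horizontal part of $V$ gives $b=0$, because $\nabla'u\ne0$. The vertical part then gives $m'u+a'=0$. Applying $\nabla'$ yields $m'=0$, and then $a'=0$.

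We have shown that $\nabla(\ts/\sigma)=0$ and $\ts\nabla\tu_j=\sigma\nabla u_j$ on $O'$. Such balls cover a dense subset of $O$, so both identities hold throughout $O$.
\end{proof}

\subsection{Global reconstruction}

Define
\[
\mathcal G=\{\sigma:\ T_x\sigma\notin Z\ \text{ for all }x\in\overline\Omega\}.
\]

\begin{proof}[Proof of Theorem \ref{T1}]
The set $\mathcal G$ is open, because $Z$ is closed and $\overline\Omega$ is compact. To prove density, fix $\sigma$. A polynomial $P\in\mathcal J$ satisfies $T_x(\sigma+P)\in Z$ for some $x\in\overline\Omega$ exactly when it lies in the image of the smooth map
\[
\overline\Omega\times Z\to\mathcal J,\qquad(x,\zeta)\mapsto(\zeta-T_x\sigma)(\,\cdot-x).
\]
The set $Z$ is a finite union of smooth manifolds of dimension at most $\dim Z$ \cite[\S2.9]{BCR}. By \eqref{dim}, the image has measure zero. Hence $\sigma+P\in\mathcal G$ for almost every small $P$.

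If $\alpha u_1+\beta u_2$ is constant, then its fluxes through $E_1^+$ and $E_2^+$ vanish. These fluxes are $\alpha$ and $\beta$, so $1,u_1,u_2$ are linearly independent. By \eqref{data} and Theorem \ref{local}, $\ts=c\sigma$ and $\tu_1=u_1/c$. The voltage between $E_1^+$ and $E_1^-$ equals $\int_\Omega\sigma|\nabla u_1|^2>0$. Equality of the voltages therefore forces $c=1$.
\end{proof}

\begin{remark}\label{R1}
One current is never enough without further information. As is well known \cite{SW}, if $\Phi'>0$, then the conductivity $\sigma/\Phi'(u)$ and the potential $\Phi(u)$ give the same current density and satisfy the same electrode conditions. This conductivity is smooth up to the boundary if $\Phi'$ is constant near the two electrode potentials.
\end{remark}

\begin{remark}\label{R2}
The set $\mathcal G$ cannot be replaced by the set of all conductivities. Let $\Omega$ be a ball, and let the electrodes and $\sigma$ be invariant under rotations about its vertical axis. Then the horizontal part of $\sigma\nabla u_j$ is radial and axisymmetric. Hence $B_j=0$ for every such $\sigma$ and every $j$.
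\end{remark}

\section{Reconstruction of an arbitrary conductivity}\label{S4}

In this section we write
\[
s=\sigma-\ts,\qquad v_j=u_j-\tu_j,\qquad X_jf=\{f,u_j\}.
\]
The vector field $X_j$ is horizontal and tangent to the level sets of $u_j$. The difference of the two current densities is $s\nabla u_j+\ts\nabla v_j$. Its divergence and the third component of its curl give
\begin{equation}\label{lin}
\nabla\cdot(s\nabla u_j+\ts\nabla v_j)=0,\qquad X_js+\{\ts,v_j\}=\Delta(B_j-\tilde B_j).
\end{equation}
For fixed $\ts$ and $u_j$, this system is linear in $(s,v_j)$.

\subsection{Local reconstruction}

Given a weight $\varphi$ and $\tau\ge1$, put
\[
\|f\|_k=\sum_{|\alpha|\le k}\tau^{k-|\alpha|}\|e^{\tau\varphi}\partial^\alpha f\|_{L^2}.
\]
We use H\"ormander's Carleman estimate for the Laplacian; see \cite[\S3]{LL}. Let $O$ be a bounded open set, let $w\in C^\infty(\overline O)$ have no critical points in $\overline O$, and let $\varphi=e^{\lambda w}$ with $\lambda$ large and fixed. Then, for all large $\tau$,
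\begin{equation}\label{hor}
\|v\|_2\le C\tau^{1/2}\|\Delta v\|_0,\qquad v\in H^2_0(O).
\end{equation}
The next lemma rests on the fact that the transport equation gains a full power of $\tau$, whereas \eqref{hor} loses only half a power.

\begin{lemma}\label{carl}
Let $O\subset\Omega$ be open. Suppose that $w,u_1,\dots,u_J$ are smooth on $\overline O$ and that $\sum_j|X_jw|>0$ there. Let $\varphi$ be as in \eqref{hor}. There are $C$ and $\tau_0$ such that, for $\tau\ge\tau_0$, $\ts\in\mathcal P$ and arbitrary $s,v_j\in H^2_0(O)$,
\[
\tau\|s\|_1+\sum_j\|v_j\|_2\le C\sum_j\big(\|h_j\|_1+\tau^{1/2}\|f_j\|_0\big),
\]
where $f_j=\nabla\cdot(s\nabla u_j+\ts\nabla v_j)$ and $h_j=X_js+\{\ts,v_j\}$.
\end{lemma}

\begin{proof}
By density we may take $s,v_j\in C_c^\infty(O)$. The field $Y=\sum_j(X_j\varphi)X_j$ satisfies $Y\varphi\ge c>0$. For real $f\in C_c^\infty(O)$, integration by parts gives
\[
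\int e^{2\tau\varphi}f\,Yf=-\int\big(\tau Y\varphi+\tfrac12\nabla\cdot Y\big)e^{2\tau\varphi}f^2 .
\]
Hence $\tau\|f\|_0\le C\sum_j\|X_jf\|_0$ for large $\tau$. We apply this to $s$ and to each $\partial_ls$. The commutators $[X_j,\partial_l]s$ are $O(|\nabla s|)$ and can be absorbed on the left. We obtain
\begin{equation}\label{tr}
\tau\|s\|_1\le C\sum_j\|X_js\|_1\le C\sum_j\big(\|h_j\|_1+\|v_j\|_2\big).
\end{equation}

Next, $|\Delta v_j|\le C(|f_j|+|\nabla v_j|+|s|+|\nabla s|)$. We use \eqref{hor} and absorb the term $\tau^{1/2}\|\nabla v_j\|_0\le C\tau^{-1/2}\|v_j\|_2$. This gives
\begin{equation}\label{el}
\|v_j\|_2\le C\tau^{1/2}\big(\|f_j\|_0+\|s\|_1\big).
\end{equation}
Insert \eqref{el} in \eqref{tr} and absorb $C\tau^{1/2}\|s\|_1$. The resulting bound for $s$, together with \eqref{el}, proves the lemma.
\end{proof}

Let $G$ be the interior of the subset of $\Omega$ on which $s$ and all the $\nabla v_j$ vanish, and let $F=\Omega\setminus G$.

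\begin{theorem}\label{inv}
Suppose that $\Delta B_j=\Delta\tilde B_j$ in $\Omega$ for all $j$. Then every integral curve of any $X_j$ in $\Omega$ that meets $F$ is contained in $F$.
\end{theorem}

\begin{proof}
Bony's theorem \cite[Th\'eor\`eme 2.1]{Bony} says that a relatively closed set $F$ has this property for a Lipschitz field $X$ under the following condition: whenever an open ball disjoint from $F$ has a point $x_0\in F$ on its boundary, $X(x_0)$ is tangent to the ball.

Let $D=\{|x-a|<r\}\subset G$ and $x_0\in\partial D\cap\Omega$, and suppose that $X_j(x_0)$ is not tangent to $\partial D$. We must show that $x_0\in G$. Put
\[
w=r^2-|x-a|^2-|x-x_0|^2 .
\]
Then $X_jw\ne0$ on the closure of a small ball $O$ centered at $x_0$. Moreover $w(x_0)=0$, and $w\le-|x-x_0|^2$ outside $D$.

Let $c$ be the constant value of $v_j$ on $D$, and let $\chi\in C_c^\infty(O)$ equal $1$ near $x_0$. Apply Lemma \ref{carl}, with the single index $j$ and $M$ large enough that $\ts\in\mathcal P$, to $\chi s$ and $\chi(v_j-c)$. By \eqref{lin}, the functions $f_j$ and $h_j$ are supported in $\operatorname{supp}\nabla\chi\setminus D$. On that set $\varphi\le1-\kappa$ for some $\kappa>0$, while $\varphi(x_0)=1$. Letting $\tau\to\infty$, we find that $s=0$ and $v_j=c$ on a ball centered at $x_0$.

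On this ball each of the other $v_i$ solves $\nabla\cdot(\ts\nabla v_i)=0$ and is constant on an open subset. So it is constant on the ball, and $x_0\in G$.
\end{proof}

\subsection{Global reconstruction from electrode currents}

The continuation has to start somewhere, and no voltage is measured in Theorem \ref{T2}. The next lemma shows that $B_z$ and the electrodes supply the missing Cauchy data.

\begin{lemma}\label{start}
Let $K$ and the electrodes be as in Theorem \ref{T2}, and fix $j$. Suppose that $v\in H^1(\Omega)$ is constant on $E_j^+$, solves $\nabla\cdot(\sigma\nabla v)=0$ in $\Omega\setminus K$, and has $\partial_\nu v=0$ on $\partial\Omega\setminus(E_j^+\cup E_j^-)$. Let $I\in L^2(\Omega;\R^3)$ equal $\sigma\nabla v$ in $\Omega\setminus K$. If $\mathcal B[I]=0$ in $\Omega$, then $v$ is constant in $\Omega\setminus K$.
\end{lemma}

\begin{proof}
The function $\mathcal B[I]$ belongs to $H^1_{\rm loc}(\R^3)$. It vanishes in $\Omega$, is harmonic outside $\overline\Omega$, and tends to zero at infinity. It therefore vanishes in $\R^3$, and $\partial_1I_2-\partial_2I_1=0$ as a distribution on $\R^3$.

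Away from $E_j^\pm$, the function $v$ is smooth up to $\partial\Omega$. There the part of this distribution carried by $\partial\Omega$ must vanish, which means that
\begin{equation}\label{tang}
(\nu_1\partial_2-\nu_2\partial_1)v=0 .
\end{equation}

Choose a point on the edge of $E_j^+$ at which $x_3$ has nonzero derivative along the edge. Near this point $\partial\Omega$ has coordinates $(r,x_3)$ in which the electrode is $\{r\le0\}$. The vector field in \eqref{tang} is a nonzero multiple of $\partial_r$. So the trace of $v$ equals a constant $c_0$ for $r<0$ and a function $c(x_3)$ for $r>0$. The trace lies in $H^{1/2}$, so for almost every $x_3$ it is locally in $H^{1/2}$ as a function of $r$. A step function is not, and hence $c(x_3)=c_0$.

Thus $v-c_0$ has zero Cauchy data on an open part of $\partial\Omega$. Since $\Omega\setminus K$ is connected, $v=c_0$ there.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T2}]
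(a) Apply Lemma \ref{start} to $v_j$ and $I=s\nabla u_j+\ts\nabla v_j$. It shows that $F\subset K$. Suppose that $s\not\equiv0$. Then $F$ has interior points, so there is a horizontal plane $\Pi$ in which the compact set $F\cap\Pi$ has interior points. Let $\Sigma$ be the boundary of $F\cap\Pi$ in $\Pi$. It is compact, nowhere dense in $\Pi$, and separates $\Pi$. By Theorem \ref{inv}, it is invariant under the flow of every $X_j$.

We claim that $u_j(\Sigma)$ contains no interval. By Sard's theorem, the values of $u_j$ at the points of $\Sigma$ where $\nabla'u_j=0$ form a compact null set. Near any other point of $\Sigma$, choose a coordinate rectangle in $\Pi$ whose first coordinate is $u_j$. By invariance, $\Sigma$ meets this rectangle in the product of a set $A$ and the second coordinate interval. The set $A$ is nowhere dense, because $\Sigma$ is. Countably many rectangles suffice, so the claim follows from Baire's theorem.

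Every $u_j$ is therefore constant on each component of $\Sigma$. A compact set that separates the plane has a component that separates it \cite{New}. That component is a common equipotential loop in $K$, contrary to the hypothesis.

\smallskip
(b) After shrinking $\Omega_0$, we may assume that $\sum_j|X_jw|>0$ on $\overline{\Omega}_0$. Choose $\chi\in C_c^\infty(\Omega_0)$ equal to $1$ near $K$, and let $S=\operatorname{supp}\nabla\chi\subset\Omega\setminus K$. For arbitrary constants $c_j$, apply Lemma \ref{carl} with $\tau=\tau_0$ to $s$ and $\chi(v_j-c_j)$. By \eqref{lin},
\begin{align*}
f_j&=2\ts\nabla\chi\cdot\nabla v_j+(v_j-c_j)\nabla\cdot(\ts\nabla\chi),\\
h_j&=\chi\,\Delta(B_j-\tilde B_j)+(v_j-c_j)\{\ts,\chi\}.
\end{align*}
Hence, uniformly for $\ts\in\mathcal P$,
\begin{equation}\label{apriori}
\|s\|_{H^1(\Omega)}\le C\sum_j\Big(\|\Delta(B_j-\tilde B_j)\|_{H^1(\Omega_0)}+\|v_j-c_j\|_{H^1(S)}\Big).
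\end{equation}
Testing the weak forms of \eqref{model} for $\sigma$ and $\ts$ with $v_j$ gives $\|v_j\|_{H^1(\Omega)}\le C\|s\|_{L^2(\Omega)}$.

Suppose that the estimate in (b) fails along a sequence $\ts_n$. Divide $s$, $v_j$ and $B_j-\tilde B_j$ by $\|\sigma-\ts_n\|_{H^1}$, and call the results $s_n$, $v_{j,n}$ and $b_{j,n}$. Then $\|s_n\|_{H^1}=1$, while
\[
\|b_{j,n}\|_{L^2(\Omega)}+\|\Delta b_{j,n}\|_{H^1(\Omega_0)}\to0 .
\]
Along a subsequence, $v_{j,n}$ converges weakly in $H^1(\Omega)$ to some $v_j^*$, and $I_{j,n}=s_n\nabla u_j+\ts_n\nabla v_{j,n}$ converges weakly in $L^2(\Omega)$ to some $I_j^*$.

Since $\mathcal B[I_{j,n}]=b_{j,n}$, we have $\mathcal B[I_j^*]=0$ in $\Omega$. Since $\ts_n=\sigma$ outside $K$, the pair $(v_j^*,I_j^*)$ satisfies the other hypotheses of Lemma \ref{start}. So $v_j^*$ equals a constant $c_j$ in $\Omega\setminus K$. By interior regularity in $\Omega\setminus K$, $v_{j,n}\to c_j$ strongly in $H^1(S)$. Now \eqref{apriori} gives $\|s_n\|_{H^1}\to0$, which is a contradiction.

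\smallskip
Finally, suppose that \eqref{det} holds on $K$. Then $(u_1,u_2)$ is locally injective on horizontal planes near $K$, so $K$ contains no common equipotential loop. The function $w=x_1$ satisfies the hypothesis of (b), because $\partial_2u_1$ and $\partial_2u_2$ cannot both vanish.
\end{proof}

\subsection{Global reconstruction from one well-chosen current}

\begin{proof}[Proof of Theorem \ref{T3}]
Take $w$ and $g$ from Lemma \ref{good}. By hypothesis $s\in H^2_0(\Omega)$, and $v=u-\tu$ has $\partial_\nu v=0$ on $\partial\Omega$. Choose $e\in H^2(\Omega)$ with the same Cauchy data as $v$ and with $\|e\|_{H^2(\Omega)}\le C\|v\|_{H^{3/2}(\partial\Omega)}$. Apply Lemma \ref{carl}, with $O=\Omega$, $J=1$ and $\tau=\tau_0$, to $s$ and $v-e$. By \eqref{lin},
\[
f_1=-\nabla\cdot(\ts\nabla e),\qquad h_1=\Delta(B-\tilde B)-\{\ts,e\}.
\]
The stated estimate follows.
\end{proof}

\begin{remark}
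Some condition on the current is needed. Let $\Omega=\{|x|<2\}$, $\sigma=1$ and $u=x_3$. Choose a smooth $f(r)\not\equiv r$ with $f'>0$ that is proportional to $r$ near $0$ and equals $r$ for $r\ge1$. Define a radial conductivity by
\[
(\log\ts)'=\frac{2f-(r^2f')'}{r^2f'},\qquad\ts=1\ \text{ for }r\ge1.
\]
Then $\ts\ne\sigma$, and $\tu=f(|x|)x_3/|x|$ is a potential for $\ts$ with the same Cauchy data as $u$. By axial symmetry, $B=\tilde B=0$.
\end{remark}

We end by combining the two local theorems. No boundary information is used.

\begin{corollary}\label{slab}
Let $\Omega$ be convex, and suppose that \eqref{det} holds in $\Omega$ and that $B_j=\tilde B_j$ for $j=1,2$. If $\ts/\sigma$ is not constant, then there is an open interval $(t_1,t_2)$ of heights of $\Omega$ such that $T_x\sigma\in Z$ for all $x\in\Omega$ with $t_1<x_3<t_2$.
\end{corollary}

\begin{proof}
The heights of the points where $\nabla(\ts/\sigma)\ne0$ contain an interval $(t_1,t_2)$. Suppose that $T_x\sigma\notin Z$ at a point $x$ whose height is in this interval. By Theorem \ref{local}, $\ts=c\sigma$ and the current densities agree near $x$. Replace $(\ts,\tu_j)$ by $(\ts/c,c\tu_j)$, so that $x\in G$.

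The fields $X_1,X_2$ span the horizontal plane. By Theorem \ref{inv}, $F$ therefore meets the horizontal section of $\Omega$ through $x$ in a set that is both open and closed in that section. The section is connected, so it lies in $G$. Then $\nabla(\ts/\sigma)=0$ on the whole section, contrary to the choice of its height.
\end{proof}

\end{document}
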